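\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\eps}{\epsilon}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\expected}{\mathbb{E}}

\begin{document}

\title{\Large A short proof of the reduction from the traveling repairman problem to the segmented TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a one-page proof of Sitters' theorem that an $\alpha$-approximation for the segmented TSP, for every constant number of segments, yields an $\alpha(1+\eps)$-approximation for the traveling repairman problem (TRP) in the same metric space. Earlier proofs divide time into phases. We divide the positions $1,\dots,n$ of the route into blocks that depend only on $n$, $\eps$ and an offset. The blocks are solved independently and the resulting tours are concatenated. The reduction needs no dynamic program, no preliminary approximation of the TRP, no timetable for the tours and no rounding of the metric. We also derive the approximation schemes for weighted trees and the Euclidean plane from first principles, using one dynamic program for both spaces and no portals.
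\end{abstract}

\section{Introduction}

In the traveling repairman problem (TRP), or minimum latency problem, a path must start at a given origin and visit all points of a finite metric space. Where the traveling salesman problem (TSP) asks for a short route, the TRP asks for a small sum of arrival times.

Blum et al.~\cite{Blum} gave the first constant factor approximation. The ratio was lowered by Goemans and Kleinberg~\cite{GK}, and then to $3.59$ by Chaudhuri et al.~\cite{CGRT}. The problem is NP-hard already on weighted trees~\cite{S02}. For trees and the Euclidean plane, Arora and Karakostas~\cite{AK} found a quasi-polynomial time approximation scheme, and Sitters~\cite{S14} found a polynomial one (PTAS). The main theorem of~\cite{S14} reduces the TRP, with loss $1+\eps$, to a problem with a constant number of deadlines, the \emph{segmented TSP}.

We know of two earlier ways to prove a reduction of this kind. Both divide time into geometrically growing phases and send the repairman on one tour per phase. One then has to decide how much each phase serves, and to make each tour end before the next is due. The original proof~\cite{S14}, followed in~\cite{FTT}, finds the number of points per phase by a dynamic program, whose entries are bicriteria approximations for a subproblem with a time window. The journal version~\cite{S21}, followed in~\cite{GHKS,SD}, assigns points to phases by first running a constant factor approximation for the TRP, and repairs tours that overrun their phase. This second method also handles weighted points, and Skachkov and Dorn~\cite{SD} recently used it to get an efficient PTAS in fixed dimension.

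Neither task arises if we divide the \emph{positions} on the route. The number of points on each tour is then known in advance. So is the number of positions that the tour delays, and we can simply add this delay to the objective of the tour. Each tour now minimizes a weighted sum of a constant number of completion times, without side constraints, and can be compared directly with the optimal TRP solution. Section~\ref{sec:reduction} contains the whole proof. Section~\ref{sec:spaces} solves the same subproblem on trees and in the plane.

Several ingredients are borrowed. Geometrically shrinking groups of positions (Lemma~\ref{lem:round}) are from~\cite{AK}. Concatenating tours, and charging each for the points still waiting, goes back to~\cite{Blum,GK}. From~\cite{S14} we keep the ideas of giving each tour a constant number of segments, letting it revisit earlier points, and averaging over an offset. The sources of the geometric argument are named in Section~\ref{sec:plane}. No result from these papers is assumed.

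\subsection{Preliminaries}

\begin{definition}
A TRP instance consists of a set $V$, made up of an origin $r$ and $n$ other points, with symmetric nonnegative integer distances $d$ that obey the triangle inequality. A solution is an ordering $\Pi=(v_0,\dots,v_n)$ of $V$ with $v_0=r$. Write
\[
d_j(\Pi)=d(v_{j-1},v_j),\qquad C_j(\Pi)=\sum_{i=1}^j d_i(\Pi),\qquad C(\Pi)=\sum_{j=1}^n C_j(\Pi).
\]
We call $C_j(\Pi)$ the $j$-th completion time. The goal is to minimize $C(\Pi)$, and $\OPT$ denotes the minimum.
\end{definition}

A walk from $r$ is \emph{shortcut} to a solution by listing the points in order of first visit and appending those it misses. If the walk meets $j$ distinct points other than $r$ within distance $t$, then this solution has $C_j\leqslant t$.

\subsection{Segmented TSP}

\begin{definition}[\cite{S14}]
An instance of the segmented TSP with $K$ segments consists of $V,r,d$ as above, deadlines $l_1\leqslant\dots\leqslant l_K$ and quotas $n_1\leqslant\dots\leqslant n_K$. It is feasible if some tour from $r$ back to $r$, of length at most $l_K$, meets at least $n_h$ points within distance $l_h$ for every $h$. On each feasible instance, an $\alpha$-approximation algorithm returns such a tour with every $l_h$ replaced by $\alpha l_h$.
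\end{definition}

We do not count the origin towards a quota. Counting it would add one to each $n_h$. We prove the following two results of Sitters~\cite{S14}.

\begin{theorem}\label{th:main}
Suppose that, in some metric space, the segmented TSP has a polynomial time $\alpha$-approximation algorithm for each fixed number of segments. Then, for each fixed $\eps>0$, the TRP in that space has a polynomial time $\alpha(1+\eps)$-approximation algorithm.
\end{theorem}

\begin{corollary}\label{cor:ptas}
The TRP has a PTAS on edge-weighted trees and in the Euclidean plane.
\end{corollary}

Since $\eps$ can be scaled, a loss of $1+O(\eps)$ suffices. From now on, $1/\eps$ is an integer, $\eps\leqslant 1/2$, and $K=2/\eps^2$.

\section{Reducing TRP to segmented TSP}\label{sec:reduction}

We first replace the objective by one that involves only a few completion times. Next we optimize these $K$ at a time, and finally we do so with the segmented TSP algorithm.

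\subsection{Restricting the objective}

Put $n_0=0$ and, for $h=1,2,\dots$, let
\[
\mu_h=\lceil \eps\,(n-n_{h-1})\rceil,\qquad n_h=n_{h-1}+\mu_h .
\]
Stop at the first index $M$ with $n_M=n$. Then $M=O(\eps^{-1}\log n)$, and
\begin{equation}\label{eq:tail}
\mu_h+\dots+\mu_M\;=\;n-n_{h-1}\;\leqslant\;\mu_h/\eps .
\end{equation}
Define $\widehat C(\Pi)=\sum_{h=1}^M\mu_h\,C_{n_h}(\Pi)$.

\begin{lemma}\label{lem:round}
Every solution satisfies $(1-\eps)\,\widehat C(\Pi)\leqslant C(\Pi)\leqslant\widehat C(\Pi)$.
\end{lemma}
\begin{proof}
Let $n_{h-1}<j\leqslant n_h$. The coefficient of $d_j$ is $n-n_{h-1}$ in $\widehat C$ and $n-j+1$ in $C$. The difference lies between $0$ and $\mu_h-1<\eps(n-n_{h-1})$.
\end{proof}

\subsection{The subproblem}

\begin{definition}
In the \emph{subproblem} we are given $V,r,d$, positions $1\leqslant j_1<\dots<j_k\leqslant n$ with $k\leqslant K$, and weights $w_1,\dots,w_k\geqslant0$. We seek a solution $\Pi$ that minimizes $\sum_{h=1}^k w_h\,C_{j_h}(\Pi)$.
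\end{definition}

\begin{lemma}\label{lem:blocks}
A $\beta$-approximation algorithm for the subproblem, called at most $M+K$ times, gives a $\beta\frac{1+\eps}{1-\eps}$-approximation for the TRP.
\end{lemma}
\begin{proof}
For each offset $s\in\{1,\dots,K\}$ we build a solution $\Pi^s$ as follows, and we return the best one.
\begin{enumerate}
\item \emph{Mark} the indices $h\equiv s\pmod K$. Break the sequence $1,\dots,M$ after each marked index. This gives \emph{blocks} of at most $K$ indices.
\item Let $w_h=(1+2/\eps)\mu_h$ if $h$ is marked, and $w_h=\mu_h$ otherwise. For each block $B$, find a $\beta$-approximate solution $\Pi_B$ for the objective $\sum_{h\in B}w_hC_{n_h}$.
\item For each block $B$ in turn, follow $\Pi_B$ from $r$ up to position $n_{\max B}$ and go back to $r$. Shortcut the whole walk to get $\Pi^s$.
\end{enumerate}
Each index is marked for exactly one offset, and each block ends at a marked index or at $M$. So there are at most $M+K$ calls in all.

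Fix $s$, and write $c_h=C_{n_h}(\Pi_B)$, where $B$ is the block of $h$. The tour of this block meets $n_h$ distinct points within distance $c_h$ of its start. It does not matter whether earlier tours met them too. There is one earlier tour for each marked $g<h$, and its length is at most $2c_g$. Hence
\[
C_{n_h}(\Pi^s)\;\leqslant\;c_h+\sum_{\text{marked }g<h}2c_g .
\]
Multiply by $\mu_h$ and sum over $h$. For marked $g$, the term $2c_g$ gets total weight $\sum_{h>g}\mu_h$, which is at most $\mu_g/\eps$ by~\eqref{eq:tail}. An optimal TRP solution $\Pi^*$ is a candidate in the subproblem of every block. Therefore
\[
\widehat C(\Pi^s)\;\leqslant\;\sum_{h=1}^M w_hc_h\;\leqslant\;\beta\sum_{h=1}^M w_h\,C_{n_h}(\Pi^*).
\]
The average of $w_h$ over the $K$ offsets is $(1+\frac{2}{\eps K})\mu_h=(1+\eps)\mu_h$. So some offset has $\widehat C(\Pi^s)\leqslant\beta(1+\eps)\,\widehat C(\Pi^*)$, and Lemma~\ref{lem:round} completes the proof.
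\end{proof}

\begin{lemma}\label{lem:oracle}
A polynomial time $\alpha$-approximation for the segmented TSP with at most $K+1$ segments gives a polynomial time $\alpha(1+\eps)$-approximation for the subproblem.
\end{lemma}
\begin{proof}
Let $D$ be the largest distance; we may assume $D\geqslant1$. Let $L$ consist of $0$ and the numbers $\lfloor(1+\eps)^i\rfloor$ for $0\leqslant i\leqslant\lceil\log_{1+\eps}(nD)\rceil$. For every choice of $l_1\leqslant\dots\leqslant l_k$ in $L$, run the segmented TSP algorithm with
\[
\text{deadlines } l_1,\dots,l_k,2l_k\qquad\text{and quotas } j_1,\dots,j_k,j_k .
\]
Ignore runs that produce no tour within the algorithm's time bound. Shortcut the tours that are produced and return the best solution for the subproblem.

Let $\Pi$ be optimal for the subproblem. Consider the choice in which $l_h$ is the least element of $L$ that is at least $C_{j_h}(\Pi)$. Completion times are integers, so $l_h\leqslant(1+\eps)C_{j_h}(\Pi)$. This instance is feasible: follow $\Pi$ up to position $j_k$ and go back to $r$. So its run yields a solution with $C_{j_h}\leqslant\alpha l_h\leqslant\alpha(1+\eps)C_{j_h}(\Pi)$ for all $h$.
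\end{proof}

Lemmas~\ref{lem:blocks} and~\ref{lem:oracle} give the ratio $\alpha(1+\eps)^2/(1-\eps)=\alpha(1+O(\eps))$, and every call is made on the given $V,r,d$. This proves Theorem~\ref{th:main}.

\paragraph{Running time.}
We solve at most $(M+K)|L|^K=(\eps^{-1}\log(nD))^{O(1/\eps^2)}$ segmented TSP instances, which is polynomial in the input size. For polynomially bounded distances this number is polylogarithmic in $n$, where~\cite{S14} uses $n^{O(1/\eps^2)}$ instances.

\section{Approximating the subproblem}\label{sec:spaces}

By Lemma~\ref{lem:blocks}, Corollary~\ref{cor:ptas} follows from a PTAS for the subproblem. This is easier to obtain than one for the segmented TSP, since there are no deadlines to keep track of. The objective is
\[
\sum_{j=1}^n a_j\,d_j(\Pi),\qquad\text{where } a_j=\sum_{h:\,j_h\geqslant j}w_h .
\]
The points in positions $j_1,\dots,j_k$ divide a solution into at most $K+1$ paths, its \emph{segments}, and $a_j$ is constant along each. So the value is a fixed nonnegative combination of the lengths of the segments. A \emph{reordering} of a path permutes its points and keeps the first and the last in place. We shall reorder the segments of an optimal solution so that a dynamic program can find the result.

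\subsection{Dynamic programming}

A \emph{hierarchy} is a family of sets obtained by starting from $V$ and repeatedly splitting a set into two nonempty parts, down to singletons. An edge \emph{crosses} a set if it has exactly one end in it. A path is \emph{$c$-light} for a hierarchy if each set of the hierarchy is crossed by at most $c$ of its edges. Running times in this section count arithmetic operations.

\begin{lemma}\label{lem:dp}
Let a list $\FF$ of subsets of $V$ and an integer $c\geqslant1$ be given. Suppose that some solution $\Pi$ is $c$-light for some hierarchy $\HH\subseteq\FF$. Then, without knowing $\Pi$ or $\HH$, we can find a solution of value at most that of $\Pi$ in time $|\FF|^{O(1)}n^{O(c)}$.
\end{lemma}
\begin{proof}
A \emph{placement} of $S\subseteq V$ gives its points distinct positions in $\{0,\dots,n\}$, with $r$ in position $0$ if $r\in S$. Its cost is the sum of $a_jd(u,v)$ over all $u,v\in S$ in consecutive positions $j-1,j$. The placements of $V$ are exactly the solutions. A \emph{run} is a maximal interval of occupied positions. The \emph{signature} of a placement lists its runs and the points at both ends of each run.

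Take placements of two disjoint sets. Their signatures determine whether the union is a placement. If it is, they also determine its signature and the amount by which its cost exceeds the sum of the two costs, since every new consecutive pair consists of two ends of runs.

Process the sets $S\in\FF$ by increasing size. For a singleton, store all placements. For a larger set, try every partition into $S',S''\in\FF$ and every union of stored placements of $S'$ and $S''$. For each of the $n^{O(c)}$ signatures with at most $c+1$ runs, store a cheapest placement found. The restriction of $\Pi$ to any $S\in\HH$ has at most $c+1$ runs. By induction over $\HH$, we store a placement of $S$ with the same signature and no greater cost. Return the cheapest stored placement of $V$.
\end{proof}

\subsection{Edge-weighted tree}

After adding edges of length zero and removing branches without points, we may assume that the tree is rooted, that each vertex has at most two children, and that $V$ is the set of leaves. The leaf sets of the rooted subtrees form a hierarchy $\HH$.

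\begin{lemma}\label{lem:tree}
Every path on points of $V$ has a reordering that is no longer and is $2$-light for $\HH$.
\end{lemma}
\begin{proof}
View the path as a walk in the tree and take the multigraph of the edges it traverses. While some edge has three or more copies, delete two. This preserves connectivity and the parity of each degree, so what remains has an Euler trail with the same ends as the path. List the inner points of the path in the order in which the trail first meets them. This reordering is a subsequence of the trail. So it is no longer than the trail, and it crosses the leaf set of a subtree at most as often as the trail uses the edge above that subtree.
\end{proof}

Applying the lemma to each segment shows that some optimal solution of the subproblem is $2(K+1)$-light. Lemma~\ref{lem:dp} with $\FF=\HH$ therefore solves the subproblem exactly in time $n^{O(K)}$. This proves Corollary~\ref{cor:ptas} for trees.

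\subsection{Euclidean plane}\label{sec:plane}

Let $V$ consist of distinct points with rational coordinates. Let $\FF$ be the list of the $O(n^4)$ intersections of $V$ with axis-parallel rectangles. Dynamic programming over all rectangles is an idea of Mitchell~\cite{Mitchell}, and it allows us to keep the grid out of the algorithm. The next lemma is a version, for paths and without portals, of Arora's structure theorem~\cite{Arora}. The random dissection and the patching are Arora's. Charging the cost to the gaps between neighboring crossings is due to Kisfaludi-Bak, Nederlof and W\c{e}grzycki~\cite{KNW}. We write $|P|$ for the length of $P$.

\begin{lemma}\label{lem:plane}
There is a random hierarchy $\HH\subseteq\FF$ with the following property. For every integer $m\geqslant1$, every path $P$ on points of $V$ has a reordering $P'$, depending on $\HH$, that is $(8m+16)$-light for $\HH$ and satisfies $\expected|P'|\leqslant(1+16/m)|P|$.
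\end{lemma}
\begin{proof}
\emph{Dissection.} Scale $V$ so that all distances are at least $4$. Translate it into $(0,N)^2$, with $N$ a power of two, so that no point of $V$ lies on a line of the integer grid and no line segment between two points of $V$ contains a grid point. Choose $t$ uniformly from $\{0,\dots,N-1\}$ and start with the square $[-t,2N-t]^2$. Halve it by a vertical \emph{cut}, halve both parts by horizontal cuts, and repeat until only unit \emph{cells} remain. All rectangles that arise are called \emph{boxes}. A cell holds at most one point of $V$, so the nonempty intersections of $V$ with boxes form a hierarchy $\HH$.

Consider a grid line $G$ with coordinate $z$, where $0<z<N$. All cuts on $G$ have the same length $\lambda(G)$, which is at most twice the largest power of two dividing $z+t$. Since $0<z+t<2N$ and $z+t$ is uniform modulo $N$,
\begin{equation}\label{eq:prob}
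\Pr[\lambda(G)\geqslant x]\leqslant 2/x\qquad\text{for all }x>0 .
\end{equation}

\emph{Links.} Draw $P$ with straight edges. Wherever an edge passes through a grid line, insert two vertices at that location, one assigned to the cell it leaves and one to the cell it enters. The edge of length zero between them is a \emph{link}. Each vertex now belongs to one cell, only links join different cells, and each link lies on exactly one cut. An edge $e$ of $P$ gives at most $\sqrt2|e|+2\leqslant2|e|$ links. Sort the links on each grid line, breaking ties in a fixed way, and call the interval between two successive links a \emph{gap}. There are at most $2|P|$ gaps, and they do not depend on $t$.

\emph{Patching.} Among any three links on a cut, the current path traverses two in the same direction, say first $uu'$ and later $vv'$. Reversing the part from $u'$ to $v$ replaces these links by the edges $uv$ and $u'v'$. The path keeps its vertices, its ends and all its other edges. We call this an \emph{exchange}. The new edges, called \emph{patches}, run along the cut, one on each side.

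Fewer than $m$ gaps within a cut $\sigma$ are longer than $|\sigma|/m$. They separate the links on $\sigma$ into at most $m$ groups. Scan each group from one end to the other, and make an exchange whenever three of its scanned links are still present. Do this for all cuts, in any order. Then:
\begin{enumerate}
\item[(a)] At most $2m$ links remain on each cut.
\item[(b)] Each gap is spanned by at most two exchanges. Indeed, when the scan passes the gap, at most two links of the group remain behind it, and each exchange that spans the gap removes one of these.
\end{enumerate}

\emph{Length.} By (b), a gap of length $g>0$ on a line $G$ adds at most $4g$ to the length. It adds nothing unless it lies within a group, which requires $\lambda(G)\geqslant mg$. By~\eqref{eq:prob}, it adds at most $8/m$ in expectation. So the expected total increase is at most $16|P|/m$.

\emph{Crossings.} Let $R$ be a box, and regard a vertex as in $R$ if its cell is. Each side of $R$ lies within one cut or on the boundary of the initial square. By (a), at most $8m$ links cross $R$. Now suppose that a patch along a cut $\sigma$ crosses $R$. Both its ends are in the same half $Q$ of the box that $\sigma$ bisects. So $R$ shares a cell with $Q$ but does not contain $Q$. Boxes that share a cell are nested, hence $R\subset Q$. Since $R$ contains an end of the patch, one side of $R$ lies on $\sigma$, and the patch passes an endpoint of this side. By (b), at most two patches along $\sigma$ in $Q$ pass that endpoint. With four sides and two endpoints per side, at most $16$ patches cross $R$.

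Finally, delete the inserted vertices to get $P'$. This increases neither the length nor the number of crossings of any box.
\end{proof}

Take $m=16/\eps$ and reorder all segments of an optimal solution of the subproblem, using the same $\HH$ for each. The result is $(K+1)(8m+16)$-light. By linearity of expectation, its value is at most $1+\eps$ times the optimum for some $\HH$. Lemma~\ref{lem:dp} finds a solution at least as good, deterministically, in time $n^{O(K/\eps)}$.

Euclidean distances need not be integers, but Lemmas~\ref{lem:round} and~\ref{lem:blocks} do not use integrality. In the dynamic program, and in choosing the best offset, we compute with rational estimates of the distances that are accurate within a factor $1+\eps$. If the input has coinciding points, we first separate them by moving each at most $\eps\rho/n^2$, where $\rho=\max_v d(r,v)\leqslant\OPT$. (The case $\rho=0$ is trivial.) This changes $C(\Pi)$ by at most $2\eps\,\OPT$ for every $\Pi$. The total loss is $1+O(\eps)$, which completes the proof of Corollary~\ref{cor:ptas}.

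\section{Generalizations and variants}

The proof of Theorem~\ref{th:main} works for every objective $\sum_j\gamma_jC_j$ with nonnegative weights $\gamma_j$ on the positions. One example is the combination of total completion time and path length considered in~\cite{S14}. Put $A_j=\sum_{i>j}\gamma_i$. Let $n_h$ be the least $j$ with $A_j\leqslant(1-\eps)A_{n_{h-1}}$, let $\mu_h=A_{n_{h-1}}-A_{n_h}$, and stop when $A_{n_M}=0$. Then $M\leqslant n$, and~\eqref{eq:tail} holds with $A_{n_{h-1}}$ in place of $n-n_{h-1}$. For $n_{h-1}<j\leqslant n_h$, the coefficient $A_{j-1}$ of $d_j$ lies between $(1-\eps)A_{n_{h-1}}$ and $A_{n_{h-1}}$, which gives Lemma~\ref{lem:round}. Lemmas~\ref{lem:blocks} and~\ref{lem:oracle} need no change.

We have not treated the other variants or the separate scheduling result in~\cite{S14}, nor the extensions to weighted points and planar graphs in~\cite{S21}.

\end{document}
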